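# Generators and relations for the quadri-algebra of permutations and its higher analogues

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a presentation of the quadri-algebra $\mathbf{FQSym}$: on an explicit set of generators, its only relations are $(1)\nwarrow x=x\searrow(1)=0$. Every element which is not a multiple of $(1)$ generates a free quadri-algebra, whereas $(1)$ generates an algebra counted by the large Schröder numbers. For every $k\geq 2$, we also split the shifted shuffle of permutations of size divisible by $k$ into $2^k$ products, and prove that the result is a free algebra over the $k$-th Manin power of the dendriform operad. This extends the Aguiar–Loday conjecture to all Manin powers. Finally, we give a presentation of the quadri-algebra $\mathbf{WQSym}$.

AMS CLASSIFICATION. 18M70; 16T30; 05A05.

**Contents.** 1. Splittings into $2^k$ products. 2. The $2^k$-algebras of permutations. 3. The quadri-algebras $\mathbf{FQSym}$ and $\mathbf{WQSym}$.

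## Introduction

The shuffles of two words fall into four classes, according to the origins of their first and last letters. Aguiar and Loday [1] abstracted the four resulting products into the notion of a quadri-algebra. The corresponding operad is the black Manin square $\mathbf{Dend}^{\blacksquare 2}$ of the dendriform operad [6]. They conjectured that the permutation $(12)$ generates a free quadri-algebra inside the algebra of permutations $\mathbf{FQSym}$.

This conjecture was proved by Foissy [3, Corollary 7] and by Vong [7]. More is known: the whole quadri-algebra of $2$-permutations is free (Vong [7], Hivert and Pilaud [4]). On the other hand, $\mathbf{FQSym}$ itself is not free, because $(1)\nwarrow(1)=0$ [3]. Hivert and Pilaud also point out that the splitting by the ends of a word does not extend to the higher powers $\mathbf{Dend}^{\blacksquare k}$. They construct instead a free action on $k$-permutations of a different operad with the same dimensions.

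We determine all the relations of $\mathbf{FQSym}$, and we construct the missing free action of $\mathbf{Dend}^{\blacksquare k}$. Both are cases of one statement, Theorem 8. Its main consequences are the following.

- The quadri-algebra $\mathbf{FQSym}$ is generated by $(1)$ and by $(n-2)(n-3)c_{n-2}$ explicit permutations in each degree $n\geq4$, where $c_n$ counts connected permutations. The only relations are $(1)\nwarrow x=x\searrow(1)=0$ (Theorem 11).
- A nonzero element of $\mathbf{FQSym}$ generates a free quadri-algebra if, and only if, it is not a multiple of $(1)$. We also find all the sums of homogeneous components which are free subalgebras (Corollary 12), and describe the subalgebra generated by $(1)$ (Corollary 13).
- For every $k\geq2$, the permutations of size divisible by $k$ span a free $\mathbf{Dend}^{\blacksquare k}$-algebra, in which every nonzero element, for example $(12\ldots k)$, generates a free subalgebra (Corollary 9). Hence $\mathbf{Dend}^{\blacksquare k}$ embeds into $\mathbf{Dend}^{\otimes k}$ (Corollary 10), which extends [3, Proposition 6].

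The proofs compare shuffles with their leading terms. For $k=2$, the leading terms and cuts of Section 2.2 are the tidy products and bounded cuts of [4], and the free case of Theorem 8 is a variation on the results of [4, 7]. The new ingredients are a splitting and an order which work for all $k$, and a chain complex computation which gives the relations when freeness fails. The last section applies the same method to packed words (Theorem 14).

**Notations.**

1. $K$ is a field of any characteristic, and $[n]=\{1,\ldots,n\}$.
2. Algebras have no unit. In particular, $\mathbf{FQSym}$ and $\mathbf{WQSym}$ stand for the augmentation ideals. Gradings are by positive integers, called weights.
3. Permutations are written as words. A permutation $\sigma\in\mathfrak S_n$ is *connected* if $\sigma([j])\neq[j]$ for $1\leq j<n$.
4. In a disjoint union $S_1\sqcup\ldots\sqcup S_m$, empty parts are allowed.

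## 1. Splittings into $2^k$ products

### 1.1. Definitions and a chain complex

We fix $k\geq2$.

**Definition 1.** A *$2^k$-algebra* is a vector space $A$ with products $\circ_U$, for $U\subseteq[k]$, such that, whenever $[k]=R\sqcup S\sqcup T$:
$$(x\circ_{R,S}y)\circ_{R\cup S,T}z=x\circ_{R,S\cup T}(y\circ_{S,T}z).\tag{1}$$
Here, for disjoint subsets $S,T$ of $[k]$:
$$\circ_{S,T}=\sum_{S\subseteq U\subseteq[k]\setminus T}\circ_U.$$

**Remarks.**

1. These are the algebras over $\mathbf{Dend}^{\blacksquare k}$. The $i$-th coordinate of $\circ_U$ is $\prec$ if $i\in U$, and $\succ$ otherwise. Relation (1) uses the first, second or third dendriform axiom in coordinate $i$, according as $i$ lies in $R$, $S$ or $T$.
2. For $k=2$ we obtain quadri-algebras. In the notation of [3]:
$$\nwarrow=\circ_{\{1,2\}},\qquad\nearrow=\circ_{\{1\}},\qquad\swarrow=\circ_{\{2\}},\qquad\searrow=\circ_\emptyset.$$
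3. Relation (1) holds for all pairwise disjoint $R,S,T$. Indeed, if $i\notin R\cup S\cup T$, it is the sum of the three relations obtained by adding $i$ to one of the three sets. In particular, $\star=\circ_{\emptyset,\emptyset}$ is associative.

For $m\geq1$, let $C_m(A)$ be the direct sum of copies of $A^{\otimes m}$ indexed by the ordered decompositions $[k]=S_1\sqcup\ldots\sqcup S_m$. We write its tensors as $[a_1,S_1|\ldots|a_m,S_m]$, and put:
$$\partial[a_1,S_1|\ldots|a_m,S_m]=\sum_{j=1}^{m-1}(-1)^{j-1}[\ldots|a_j\circ_{S_j,S_{j+1}}a_{j+1},\,S_j\cup S_{j+1}|\ldots].$$
By Remark 3, $\partial^2=0$, as for the bar complex of an associative algebra. The homology is denoted by $H_m(A)$. Thus $H_1(A)=A/A^2$, where $A^2$ is the span of all products.

The next lemma is the usual homological criterion for an isomorphism, which goes back to Stallings [5].

**Lemma 2.** *Let $\phi:B\to A$ be a morphism of graded $2^k$-algebras. If $H_1(\phi)$ is bijective, then $\phi$ is surjective. If moreover $H_2(\phi)$ is surjective, then $\phi$ is bijective.*

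**Proof.** As $A=\phi(B)+A^2$, surjectivity follows by induction on the weight.

Assume that $\phi$ is injective in weights $<n$, and let $b\in B_n$ satisfy $\phi(b)=0$. As $H_1(\phi)$ is injective, $b=\partial c$ with $c\in C_2(B)$ of weight $n$. Then $\phi(c)$ is a cycle, so $\phi(c)=\phi(c')+\partial\phi(e)$ for a cycle $c'\in C_2(B)$ and some $e\in C_3(B)$, both of weight $n$. The weight $n$ part of $C_2(B)$ only involves components of $B$ of weight $<n$, so $\phi$ is injective on it. Hence $c=c'+\partial e$, and $b=0$. $\Box$

### 1.2. Triangular systems

**Definition 3.** Let $A$ be a graded $2^k$-algebra. A *triangular system* in $A$ consists of:

- for each $S\subseteq[k]$, a linearly independent set $M_S$ of homogeneous elements, finite and totally ordered in each weight;
- for all disjoint $S,T$, a product $M_S\times M_T\to M_{S\cup T}$, written $(u,v)\mapsto u\cdot v$. These products are associative and add weights.

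We require three properties.

**(T1)** If $u\in M_S$ and $v\in M_T$, then $u\circ_{S,T}v-u\cdot v$ is a linear combination of elements of $M_{S\cup T}$ greater than $u\cdot v$.

**(T2)** The products $\cdot$ are strictly increasing in each variable.

**(T3)** Let $w\in M_{[k]}$ have weight $n$. A *factorization* of $w$ is a sequence $(u_j,S_j)_{1\leq j\leq m}$ with $[k]=S_1\sqcup\ldots\sqcup S_m$, $u_j\in M_{S_j}$ and $w=u_1\cdot\ldots\cdot u_m$. Associate to it the set of weights of the products $u_1\cdot\ldots\cdot u_j$, for $1\leq j<m$. This is a bijection from the factorizations of $w$ onto the subsets of a certain set $\mathrm{Cut}(w)\subseteq[n-1]$.

We say that $w$ is *uncuttable* if $\mathrm{Cut}(w)=\emptyset$. By (T1), the tensors $[u_1,S_1|\ldots|u_m,S_m]$ with $u_j\in M_{S_j}$ for all $j$ form a basis of a subcomplex $C'(A)$ of $C(A)$.

**Proposition 4.** *We have $H_m(C'(A))=0$ for $m\geq2$, and the uncuttable elements give a basis of $H_1(C'(A))$. If each $M_S$ is a basis of $A$, then $A$ is freely generated by the uncuttable elements.*

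**Proof.** Call $u_1\cdot\ldots\cdot u_m$ the *value* of a basis tensor. By (T1) and (T2), the differential of this tensor is obtained by replacing each $\circ_{S_j,S_{j+1}}$ by $\cdot$, up to tensors of greater value. So the values define a finite filtration of $C'(A)$ in each weight.

By (T3), the quotient attached to $w$ has a basis indexed by the subsets of $\mathrm{Cut}(w)$, and its differential is the alternating sum of the deletions of one element. If $\mathrm{Cut}(w)\neq\emptyset$, this is the augmented chain complex of a simplex, which is acyclic. Otherwise it is $Kw$, placed in degree $1$. The first assertion follows from the long exact sequences of the filtration.

If each $M_S$ is a basis, then $C'(A)=C(A)$. Lemma 2 then applies to the morphism to $A$ from the free algebra on the uncuttable elements. $\Box$

We say that a family of elements is *free* if it freely generates a subalgebra.

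**Lemma 5.** *Let $A$ be a $2^k$-algebra with an exhaustive increasing filtration, indexed by the positive integers and compatible with the products. If the leading terms of $x_1,\ldots,x_r$ form a free family in $\mathrm{gr}\,A$, then $x_1,\ldots,x_r$ form a free family in $A$.*

**Proof.** Give the $j$-th generator of the free algebra the weight of the leading term $\bar x_j$. If $f\neq0$ and $f(x_1,\ldots,x_r)=0$, the component of highest weight of $f$ vanishes on $\bar x_1,\ldots,\bar x_r$. This is a contradiction. $\Box$

## 2. The $2^k$-algebras of permutations

### 2.1. Pivots and products

Let $d\geq k-1$. We put:
$$P_{k,d}=\bigoplus_{n\geq1}K\mathfrak S_{dn},$$
the elements of $\mathfrak S_{dn}$ having weight $n$. The sets $\{d(j-1)+1,\ldots,dj\}$ are called *blocks*. A letter of $\sigma\in\mathfrak S_{dn}$ has *level* $i$ if it is the $i$-th letter of its block met when reading $\sigma$ from left to right. The $k$ *pivots* of $\sigma$ are the following letters:

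- for $1\leq i\leq k-1$, $p_i(\sigma)$ is the leftmost letter of level $i$;
- $p_k(\sigma)$ is the last letter.

So $p_1(\sigma)$ is the first letter, and $p_1(\sigma),\ldots,p_{k-1}(\sigma)$ occupy strictly increasing positions. The last letter has level $d$, and there are $n$ letters of this level. Therefore:
$$\text{the pivots are distinct, except that }p_{k-1}(\sigma)=p_k(\sigma)\text{ when }d=k-1\text{ and }n=1.\tag{2}$$

Let $\sigma\in\mathfrak S_{dm}$ and $\tau\in\mathfrak S_{dn}$, and let $\bar\tau$ be obtained by adding $dm$ to the letters of $\tau$. We define $\sigma\circ_U\tau$ as the sum of the shuffles $w$ of $\sigma$ and $\bar\tau$ such that:
$$\{i\in[k]\mid p_i(w)\text{ is a letter of }\sigma\}=U.$$

**Proposition 6.** *These products make $P_{k,d}$ a graded $2^k$-algebra, whose associative product $\star$ is the shifted shuffle.*

**Proof.** The product $\sigma\circ_{S,T}\tau$ is the sum of the shuffles whose pivots with index in $S$ come from $\sigma$ and whose pivots with index in $T$ come from $\bar\tau$. Shuffling preserves levels. So, if $p_i(w)$ comes from one of the two factors, it is the $i$-th pivot of that factor.

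Consequently, both sides of (1) are the sum of the shifted shuffles of $x,y,z$ whose $i$-th pivot comes from $x$ for $i\in R$, from $y$ for $i\in S$, and from $z$ for $i\in T$. $\Box$

**Examples.**

1. $P_{2,1}$ is the quadri-algebra $\mathbf{FQSym}$ of [3], and $P_{2,d}$ is its subalgebra $\bigoplus_n\mathbf{FQSym}_{dn}$.
2. In $P_{3,3}$, we have $(123)\circ_{\{1,3\}}(123)=(145263)+(145623)$.

### 2.2. Leading terms

Let $M_S$ be the set of permutations $\sigma$ in $P_{k,d}$ whose pivots $p_i(\sigma)$, $i\in S$, are distinct. Any $\sigma\in M_S$ is uniquely a concatenation
$$\sigma=\sigma_1\ldots\sigma_{k-1}\,\sigma_0\,\sigma_k$$
such that:

- $\sigma_i$ is empty if $i\in[k]\setminus S$;
- $\sigma_i$ ends with $p_i(\sigma)$ if $i\in S$ and $i<k$;
- $\sigma_k$ is the last letter if $k\in S$.

The remaining word $\sigma_0$ may be empty. We call these words the *$S$-factors* of $\sigma$, and put $\ell(\sigma)=(|\sigma_1|,\ldots,|\sigma_{k-1}|)$.

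In each weight, we order $M_S$ by comparing first the vectors $\ell(\sigma)$, then the words $\sigma$, both lexicographically. For $\sigma\in M_S$ and $\tau\in M_T$, with $S\cap T=\emptyset$, we put:
$$\sigma\cdot\tau=(\sigma_1\bar\tau_1)\ldots(\sigma_{k-1}\bar\tau_{k-1})(\sigma_0\bar\tau_0)(\sigma_k\bar\tau_k).\tag{3}$$
For $i\in[k]$, at most one of $\sigma_i$ and $\bar\tau_i$ is nonempty.

Finally, let $w\in M_{[k]}$ have weight $n$. An integer $\gamma\in[n-1]$ is a *cut* of $w$ if:

- for each $i\in[k]$, the letters of $w_i$ are all $\leq d\gamma$ or all $>d\gamma$;
- in $w_0$, the letters $\leq d\gamma$ precede the letters $>d\gamma$.

**Proposition 7.** *These data form a triangular system in $P_{k,d}$, and $\mathrm{Cut}(w)$ is the set of cuts of $w$.*

**Proof.** *The product.* The word (3) is a shuffle of $\sigma$ and $\bar\tau$. Let $i\in S$, with $i<k$. The letters of $\bar\tau$ which precede $p_i(\sigma)$ in (3) form the prefix $\bar\tau_1\ldots\bar\tau_{i-1}$. This prefix is empty or ends with a pivot of $\bar\tau$ of index $<i$, so it has no letter of level $i$. Hence $p_i(\sigma\cdot\tau)=p_i(\sigma)$. The case $i\in T$, $i<k$ is symmetric, and the case $i=k$ is immediate.

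It follows that $\sigma\cdot\tau$ occurs in $\sigma\circ_{S,T}\tau$, with coefficient $1$. It belongs to $M_{S\cup T}$, and its $(S\cup T)$-factors are the words in parentheses in (3). This description gives associativity, and also $\ell(\sigma\cdot\tau)=\ell(\sigma)+\ell(\tau)$.

*(T1).* Let $w$ be a term of $\sigma\circ_{S,T}\tau$. Its weight is at least $2$, so $w\in M_{S\cup T}$ by (2). Let $1\leq i<k$, and assume that $w_j=\sigma_j\bar\tau_j$ for $1\leq j<i$.

If $i\notin S\cup T$, then $w_i$ and $\sigma_i\bar\tau_i$ are both empty. If $i\in S$, then $w_i$ ends with $p_i(\sigma)$, so it contains $\sigma_i$ as a subword. Either $w_i=\sigma_i$, or $w_i$ is longer and $\ell(w)>\ell(\sigma\cdot\tau)$. The case $i\in T$ is symmetric.

By induction on $i$, either $w>\sigma\cdot\tau$, or $w_i=\sigma_i\bar\tau_i$ for $1\leq i<k$. In the second case, we also have $w_k=\sigma_k\bar\tau_k$, and $w_0$ is a shuffle of $\sigma_0$ and $\bar\tau_0$. The lexicographically smallest such shuffle is $\sigma_0\bar\tau_0$, so $w\geq\sigma\cdot\tau$.

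*(T2).* Let $\sigma<\sigma'$ in $M_S$. If $\ell(\sigma)<\ell(\sigma')$, the additivity of $\ell$ gives $\sigma\cdot\tau<\sigma'\cdot\tau$. If $\ell(\sigma)=\ell(\sigma')$, the letters of $\bar\tau$ occupy the same positions in both products, so the lexicographic comparison is preserved. The proof for the second variable is the same.

*(T3).* Consider a factorization $(u^j,S_j)_j$ of $w$, with partial weights $0=\gamma_0<\gamma_1<\ldots<\gamma_m=n$. Put $I_j=\{d\gamma_{j-1}+1,\ldots,d\gamma_j\}$. By (3), $\gamma_1,\ldots,\gamma_{m-1}$ are cuts. They determine the factorization: $u^j$ is the standardized restriction of $w$ to the letters in $I_j$, and $S_j$ is the set of $i\in[k]$ such that the letters of $w_i$ lie in $I_j$.

Conversely, let $\gamma_1<\ldots<\gamma_{m-1}$ be any cuts, and define $u^j$ and $S_j$ by these rules. By the first condition on cuts, $[k]=S_1\sqcup\ldots\sqcup S_m$. Restriction to $I_j$ preserves levels, so for $i\in S_j$ the letter $p_i(w)$ is the $i$-th pivot of the restriction. Hence $u^j\in M_{S_j}$, and its $S_j$-factors are, up to a shift, the restrictions of the factors of $w$. By the second condition on cuts, $w_0$ is the concatenation of its restrictions to $I_1,\ldots,I_m$. So $w=u^1\cdot\ldots\cdot u^m$. $\Box$

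### 2.3. The structure theorem

Let $X_{k,d}$ be the set formed by the permutations of weight $1$ and the permutations of weight $\geq2$ which have no cut.

**Theorem 8.** *Let $k\geq2$, and let $F$ be the free $2^k$-algebra on $X_{k,d}$.*

1. *If $d\geq k$, the canonical morphism $F\to P_{k,d}$ is an isomorphism.*
2. *If $d=k-1$, it is surjective, and its kernel is the ideal generated by the elements*
$$z\circ_Sx,\qquad x\circ_{[k]\setminus S}z,\qquad\text{with }z\in\mathfrak S_d,\ x\in F,\ \{k-1,k\}\subseteq S.\tag{4}$$

*In both cases, $X_{k,d}$ gives a basis of $H_1(P_{k,d})$.*

**Proof.** We write $P=P_{k,d}$.

1\. By (2), each $M_S$ is a basis of $P$. Apply Propositions 4 and 7.

2\. Call a pair $(z,S)$ *singular* if $z\in\mathfrak S_d$ and $\{k-1,k\}\subseteq S$. By (2), these are exactly the pairs formed by a permutation $z$ and a set $S$ with $z\notin M_S$.

In a shuffle of $z\in\mathfrak S_d$ with another permutation, the last two pivots are distinct. They cannot both come from $z$, since $p_{k-1}(z)=p_k(z)$. So, if $(z,S)$ is singular and $T\cap S=\emptyset$:
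$$z\circ_{S,T}x=x\circ_{T,S}z=0\qquad\text{for all }x\in P.\tag{5}$$
Let $B$ be the quotient of $F$ by the elements (4). By (5), we obtain a morphism of graded algebras $\phi:B\to P$.

Let $C''(P)$ be the span of the tensors of permutations having a singular entry. In the differential of such a tensor, the terms which multiply this entry vanish by (5), and the other terms keep it. We thus have a decomposition of complexes:
$$C(P)=C'(P)\oplus C''(P).$$
Moreover, $C''_1(P)=K\mathfrak S_d$, and $\partial$ vanishes on $C''_2(P)$. By Proposition 4, $X_{k,d}$ gives a basis of $H_1(P)$. It also gives a basis of $H_1(B)$, as the elements (4) lie in $F^2$. So $H_1(\phi)$ is bijective, and $\phi$ is surjective.

By Proposition 4 again, $H_2(P)=H_2(C''(P))$. This space is spanned by the classes of the tensors $[z,S\,|\,x,[k]\setminus S]$ and $[x,[k]\setminus S\,|\,z,S]$, with $(z,S)$ singular. If we replace $x$ by a preimage in $B$, we obtain cycles of $C_2(B)$, by (4). So $H_2(\phi)$ is surjective, and $\phi$ is an isomorphism by Lemma 2. $\Box$

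**Remark.** The permutations in which each block appears in increasing order are identified with the $d$-permutations of [4]. Their set is stable under shifted shuffles and under restriction to unions of blocks, so the triangular system restricts to it. In particular, the $k$-permutations span a free $2^k$-algebra.

**Corollary 9.** *Let $e\geq1$, and assume that $d\geq k$ or $e\geq2$. Elements of $P_{k,d}$ whose highest components have weight $e$ and are linearly independent form a free family. Consequently, a nonzero $x\in P_{k,d}$ freely generates a subalgebra, except exactly when $d=k-1$ and $x\in K\mathfrak S_d$.*

**Proof.** Consider the subalgebra formed by the components of weight divisible by $e$. The triangular system restricts to it, if we keep only the cuts divisible by $e$. By (2), the restricted sets $M_S$ are bases. By Proposition 4 this subalgebra is free, and all the permutations of weight $e$ are among its free generators. So any linearly independent family of weight $e$ is free, and Lemma 5 gives the first assertion. In the exceptional case, $x\circ_{[k]}x=0$ by (5). $\Box$

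The case $k=d=2$, $x=(12)$ is the conjecture of Aguiar and Loday.

**Corollary 10.** *The morphism of nonsymmetric operads $\Theta:\mathbf{Dend}^{\blacksquare k}\to\mathbf{Dend}^{\otimes k}$, which sends $\circ_U$ to the tensor product of its $k$ coordinates, is injective.*

**Proof.** The map $\Theta$ is well defined, as each relation (1) is sent to a tensor product of dendriform axioms. Take $d=k$ and $\iota=(12\ldots k)$. Let $W_n$ be the set of shifted shuffles of $n$ copies of $\iota$. For $w\in W_n$, let $\pi_i(w)\in\mathfrak S_n$ list the blocks in the order in which their letters of level $i$ appear. We read from left to right if $i<k$, and from right to left if $i=k$.

Give $\mathbf{FQSym}$ the dendriform structure defined by the origin of the first letter. For $q\in\mathbf{Dend}(n)$, let $\langle q,\pi\rangle$ be the coefficient of $\pi$ in $q((1),\ldots,(1))$. We define:
$$\Psi(q_1\otimes\ldots\otimes q_k)=\sum_{w\in W_n}\ \prod_{i=1}^k\langle q_i,\pi_i(w)\rangle\ w.$$

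Let $t$ be a planar binary tree with $n$ leaves, decorated by products $\circ_U$. A word $w\in W_n$ occurs in $t(\iota,\ldots,\iota)$, with coefficient $1$, exactly when the following holds for each vertex and each $i$: the $i$-th pivot of the restriction of $w$ to the blocks above this vertex lies on the prescribed side. This pivot belongs to the first of these blocks in $\pi_i(w)$. Hence $t(\iota,\ldots,\iota)=\Psi(\Theta(t))$.

By Corollary 9, evaluation on $\iota$ is injective on $\mathbf{Dend}^{\blacksquare k}(n)$. So $\Theta$ is injective. $\Box$

## 3. The quadri-algebras $\mathbf{FQSym}$ and $\mathbf{WQSym}$

### 3.1. Presentation of $\mathbf{FQSym}$

For $n\geq4$, let $G_n$ be the set of $\sigma\in\mathfrak S_n$ such that $\sigma(1),\sigma(n)\notin\{1,n\}$ and the standardization of $\sigma(2)\ldots\sigma(n-1)$ is connected. Its cardinality is $(n-2)(n-3)c_{n-2}$:

| $n$ | 4 | 5 | 6 | 7 | 8 |
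|---|---|---|---|---|---|
| $\#G_n$ | 2 | 18 | 156 | 1420 | 13830 |

Let $V$ be the span of the connected permutations. We shall use that the associative algebra $(\mathbf{FQSym},\star)$ is freely generated by $V$ [2, Section 3.3].

**Theorem 11.** *The quadri-algebra $\mathbf{FQSym}$ is minimally generated by $(1)$ and the sets $G_n$, $n\geq4$. It is presented on these generators by the relations*
$$(1)\nwarrow x=0,\qquad x\searrow(1)=0\qquad\text{for all }x.$$
*Moreover, up to a shift of the weight by $1$:*
$$H_2(\mathbf{FQSym})\cong V\oplus V,\qquad H_3(\mathbf{FQSym})\cong V\otimes V,\qquad H_m(\mathbf{FQSym})=0\ \text{ for }m\geq4.$$

**Proof.** We apply Theorem 8 with $k=2$ and $d=1$. Let $w\in\mathfrak S_n$, $n\geq2$, and write $w=a\,w_0\,b$, where $a$ and $b$ are letters. Then $\gamma$ is a cut if, and only if, the letters $\leq\gamma$ of $w_0$ precede the other letters of $w_0$.

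If $a$ or $b$ lies in $\{1,n\}$, then $1$ or $n-1$ is a cut. Otherwise, $n\geq4$ and $w_0$ contains $1$ and $n$. As $\gamma$ runs over $[n-1]$, the number of letters $\leq\gamma$ in $w_0$ then takes exactly the values $1,\ldots,n-3$. So $w$ has no cut if, and only if, $w\in G_n$. This gives the presentation.

For $m\geq2$, the homology is that of $C''(\mathbf{FQSym})$. A basis tensor of this complex has one entry $((1),\{1,2\})$, and all its other entries are labelled by $\emptyset$. By (5), this complex is $\mathcal B\otimes K(1)\otimes\mathcal B$, where $\mathcal B=\bigoplus_{m\geq0}\mathbf{FQSym}^{\otimes m}$ is the bar complex of $(\mathbf{FQSym},\star)$ and $K(1)$ has degree $1$. As this associative algebra is free on $V$, the homology of $\mathcal B$ is $K$ in degree $0$, $V$ in degree $1$, and zero elsewhere. The Künneth formula gives the result. $\Box$

**Remark.** The four coproducts of $\mathbf{FQSym}$ in [3] are adjoint to its four products. So their common kernel $Prim_{\mathbf{Quad}}(\mathbf{FQSym})$ has dimension $(n-2)(n-3)c_{n-2}$ in each degree $n\geq4$. In degrees $1$ to $4$, we recover the dimensions $1,0,0,2$ computed in [3].

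### 3.2. Quadri-subalgebras of $\mathbf{FQSym}$

**Corollary 12.**

1. *A nonzero $x\in\mathbf{FQSym}$ freely generates a quadri-subalgebra if, and only if, $x\notin K(1)$.*
2. *For $n\geq2$, any linearly independent family of $\mathbf{FQSym}_n$ is free.*
3. *Let $\Sigma$ be a nonempty set of positive integers, stable under addition. The quadri-algebra $\bigoplus_{n\in\Sigma}\mathbf{FQSym}_n$ is free if, and only if, $\Sigma$ is the set of positive multiples of an integer $d\geq2$.*

**Proof.** Points 1 and 2 are cases of Corollary 9. In point 3, the condition is sufficient by Theorem 8.

For the converse, note that in a free quadri-algebra, elements which are linearly independent modulo products satisfy no nontrivial homogeneous quadratic relation. This is seen on the component of degree $2$ in the free generators. If $1\in\Sigma$, the relation $(1)\nwarrow(1)=0$ therefore excludes freeness.

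Otherwise, let $p=\min\Sigma$. If $\Sigma$ is not the set of positive multiples of $p$, let $q$ be its smallest element not divisible by $p$. Neither $p$ nor $q$ is a sum of two elements of $\Sigma$. So the elements
$$a=\sum_{\sigma\in\mathfrak S_p}\sigma,\qquad b=\sum_{\sigma\in\mathfrak S_q}\sigma$$
are linearly independent modulo products. They are both $\star$-powers of $(1)$, so $a\star b=b\star a$, and the algebra is not free. $\Box$

**Remark.** In particular, the quadri-algebra $\bigoplus_{n\geq2}K\mathfrak S_n$ considered in [1] is not free. The proof also shows that $(1)^{\star2}$ and $(1)^{\star3}$ generate a subalgebra which is not free. So point 2 fails for two elements of different degrees.

It remains to describe the exception in point 1.

**Corollary 13.** *Let $Q$ be the quadri-subalgebra of $\mathbf{FQSym}$ generated by $(1)$. It is presented by one generator $z$ and the relations $z\nwarrow x=x\searrow z=0$, for all $x$. Its dimensions are the large Schröder numbers:*
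$$\sum_{n\geq1}\dim(Q_n)t^n=\frac{1-t-\sqrt{1-6t+t^2}}{2}=t+2t^2+6t^3+22t^4+90t^5+394t^6+\ldots$$

**Proof.** Let $\tilde Q$ be the algebra with this presentation. There is a morphism $\tilde Q\to\mathbf{FQSym}$, with image $Q$, sending $z$ to $(1)$. By Theorem 11, it has a left inverse, which sends $(1)$ to $z$ and the sets $G_n$ to $0$. So $\tilde Q\cong Q$, and $Q$ is a graded retract of $\mathbf{FQSym}$.

Let $C'(Q)\subseteq C(Q)$ be spanned by the tensors of homogeneous elements in which any entry labelled by $\{1,2\}$ has weight $\geq2$. This complex is a retract of $C'(\mathbf{FQSym})$, so it has no homology in degrees $\geq2$. Moreover, $C'_1(Q)=\bigoplus_{n\geq2}Q_n$ is spanned by products, and the products omitted from $C'_2(Q)$ are zero by (5). So $C'(Q)$ is acyclic.

Let $f$ be the generating series of $Q$. Among the ordered decompositions of $\{1,2\}$ into $m$ parts, $m$ keep $1$ and $2$ together, and $m(m-1)$ separate them. Taking the Euler characteristic in each weight:
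$$0=\sum_{m\geq1}(-1)^{m-1}\Big(m(f-t)f^{m-1}+m(m-1)f^m\Big)=\frac{f-t}{(1+f)^2}-\frac{2f^2}{(1+f)^3}.$$
Hence $f=t+tf+f^2$, which gives the formula. $\Box$

### 3.3. Packed words

A word $w$ is *packed* if its set of letters is $[\max(w)]$. We recall the quadri-algebra structure of $\mathbf{WQSym}$ from [3, Section 3.3]. The product $u\star v$ is the sum of the packed words $w=w'w''$ with $Pack(w')=u$ and $Pack(w'')=v$. Such a word is a term of $u\circ_Uv$, where:

- $1\in U$ if, and only if, the last occurrence of the smallest letter of $w$ is in $w'$;
- $2\in U$ if, and only if, the last occurrence of the greatest letter of $w$ is in $w'$.

Let $z_n=(1\ldots1)$ be the constant word of length $n$, and let $N$ be the span of the nonconstant packed words. If the smallest and the greatest letters of $w$ both occur in a constant factor, then $w$ is constant. So, for any $x$:
$$z_m\nwarrow x=0,\qquad N\searrow z_m=0,\qquad z_n\searrow z_m=z_{n+m}.\tag{6}$$

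Let $M_{\{1,2\}}$ be the set of nonconstant packed words. For $S\subsetneq\{1,2\}$, let $M_S$ be the set of all nonempty packed words. We encode $u\in M_S$ by a word $u^S$: we replace the smallest letter by $-\infty$ if $1\in S$, replace the greatest letter by $+\infty$ if $2\in S$, and pack the remaining, finite, letters. The codes are exactly the nonempty words whose finite letters form a packed word and whose infinite letters are those prescribed by $S$.

Let $w\in M_{\{1,2\}}$ have length $n$. An integer $\gamma\in[n-1]$ is a *cut* of $w$ if, when the code of $w$ is split after position $\gamma$:

- neither $-\infty$ nor $+\infty$ occurs on both sides;
- each finite letter on the left is strictly smaller than each finite letter on the right.

Let $Y$ be the set of nonconstant packed words with no cut. Its shortest elements are $(121)$ and $(212)$.

**Theorem 14.**

1. *Let $F$ be the free quadri-algebra on $\{z_1\}\cup Y$. The canonical morphism $\pi:F\to\mathbf{WQSym}$ is surjective. Its kernel is generated by the elements $z_1\nwarrow x$, for $x\in F$, and $y\searrow z_1$, for $y\in\pi^{-1}(N)$.*
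2. *A nonzero element of $\mathbf{WQSym}$ freely generates a quadri-subalgebra if, and only if, it is not a linear combination of constant words.*

**Proof.** We first build a triangular system, the weight being the length. The code of $u\cdot v$ is the concatenation of $u^S$ and $v^T$, the finite letters of $v^T$ being shifted above those of $u^S$. In each weight, the words with more distinct letters come first, and ties are broken by the lexicographic order of the codes. Associativity, (T2) and (T3), with the cuts above, follow directly from this description by concatenation.

Let us check (T1). A constant word occurs in $u\circ_{S,T}v$ only if $S=\emptyset$ and $v$ is constant, which forces $S\cup T\neq\{1,2\}$. So all the terms lie in $M_{S\cup T}$. They have at most $\max(u)+\max(v)$ distinct letters. The codes of those reaching this bound are obtained from $u^Sv^T$ by relabelling the finite letters of the two factors increasingly, with complementary sets of labels. The smallest of them is $u\cdot v$, which proves (T1).

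1\. By (6), the tensors with an entry $(z_m,\{1,2\})$ span a subcomplex $C''$, complementary to $C'(\mathbf{WQSym})$, and $H_1(C'')=Kz_1$. Let $B$ be the quotient of $F$ by the stated relations, and let $\phi:B\to\mathbf{WQSym}$ be the induced morphism. By Proposition 4, $H_1(\phi)$ is bijective and $H_2(\mathbf{WQSym})=H_2(C'')$. In particular, $\phi$ is surjective.

In $B$, put $\zeta_1=z_1$ and $\zeta_{m+1}=\zeta_m\searrow z_1$, so that $\phi(\zeta_m)=z_m$. Let $x\in B_n$, with $\phi(x)\in\lambda z_n+N$. We claim that, for all $m\geq1$:
$$\zeta_m\nwarrow x=0,\qquad x\searrow\zeta_m=\lambda\zeta_{n+m}.$$
For $m=1$, these are the relations of $B$, the second one being applied to $x-\lambda\zeta_n$. For $m\geq2$, the quadri-algebra axioms give:
$$\zeta_m\nwarrow x=\zeta_{m-1}\searrow(z_1\nwarrow x),\qquad x\searrow\zeta_m=(x\star\zeta_{m-1})\searrow z_1.$$
As $\phi(x\star\zeta_{m-1})\in\lambda z_{n+m-1}+N$, the claim follows from the case $m=1$.

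Choose a graded linear section $s$ of $\phi$ with $s(z_m)=\zeta_m$, and apply it to tensors entry by entry. By the claim and (6), $\partial s(c)=s(\partial c)$ for all $c\in C''_2$. So the cycles of $C''_2$ lift to cycles of $C_2(B)$. Hence $H_2(\phi)$ is surjective, and Lemma 2 applies.

2\. If $x$ is a combination of constant words, then $x\nwarrow x=0$. Otherwise, filter $\mathbf{WQSym}$ by the number of distinct letters. The leading term $\bar x$ is then a nonzero combination of words with $e$ distinct letters, for some $e\geq2$.

The products of $\mathrm{gr}\,\mathbf{WQSym}$ keep only the terms $w$ with $\max(w)=\max(u)+\max(v)$. So this algebra, graded by the length, has the same triangular system. The words whose number of distinct letters is divisible by $e$ span a subalgebra. The system restricts to it, if we keep only the cuts whose left part has a number of distinct letters divisible by $e$.

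All these words are nonconstant, so the restricted sets $M_S$ are bases. By Proposition 4 this subalgebra is free, and the words with exactly $e$ distinct letters are among its free generators. Hence $\bar x$ freely generates a subalgebra, and so does $x$ by Lemma 5. $\Box$
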